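\documentclass[twocolumn,preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{Self-limiting two-body relaxation in a Fermi gas at a $p$-wave Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that dipolar relaxation in a two-component $^6$Li gas near a $p$-wave Feshbach resonance can stop by itself. The loss forces a molecular condensate into the nondecaying $m_l=-1$ orbital, after which it removes only thermal molecules and cools the gas. For a harmonically trapped gas that stays in equilibrium near a narrow resonance, we prove that the number of atoms lost during any hold time or slow field ramp is at most $0.741\,S_i/k_{\rm B}$ in three dimensions and $1.369\,S_i/k_{\rm B}$ in quasi-two dimensions, where $S_i$ is the initial entropy. The exact constants are optimal. Below an explicit entropy a chiral condensate survives, and the decay rate per molecule tends to zero. Confinement alone cannot bring this rate below half of its bare value. The leading correction for the finite resonance width gives a residual rate two to three orders of magnitude under that limit. Collisional quenching of the molecules is not included.
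\end{abstract}

\maketitle

\section{Introduction}
A Fermi gas near a $p$-wave Feshbach resonance is predicted to form superfluids whose pairs carry orbital angular momentum~\cite{gra,cheng,gr}. In two dimensions, the chiral $p_x\pm ip_y$ phases are topological when the chemical potential is positive~\cite{read}. Molecules have been produced at such resonances in $^6$Li and $^{40}$K, but inelastic processes have kept them far from condensation~\cite{zhang,gaebler,inada}.

In a dilute mixture of the two lowest states of $^6$Li, the dominant process is two-body dipolar relaxation. Kurlov and Shlyapnikov described such relaxation by a complex scattering volume and predicted that its resonant enhancement is weaker in low dimensions~\cite{kurlov}. Waseem \emph{et al.} measured the loss coefficients in three dimensions (3D) and quasi-2D~\cite{waseem}. They found a suppression in quasi-2D, about four times stronger than predicted, and suggested tighter confinement as a route to superfluidity. Later work related the loss rate in reduced dimensions to the contacts~\cite{he} and resolved the orbital components of the resonance~\cite{peng}. These studies concern the rate of loss and place no limit on its total. Chevy \emph{et al.} had found that molecules with $m_l=-1$ hardly relax, and noted that they are stable if nothing depolarizes them~\cite{chevy}. In a resonant gas, however, molecules continually dissociate and form again in all available orbitals.

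In this paper, we show that the total loss is bounded even when the orbitals are mixed rapidly. The bound depends only on the initial entropy, and it guarantees that a sufficiently cold gas keeps a chiral condensate. The mechanism is an orbital counterpart of spin distillation, in which a Bose gas is cooled by transferring thermal atoms to another spin state and removing them~\cite{lewandowski,naylor,olf}. Cooling by loss has also been proposed for three-body recombination~\cite{dogra} and for a normal Fermi gas near a narrow resonance~\cite{mathey}. To our knowledge, it has not been recognized that dipolar relaxation performs this distillation unaided, and the bounds below are new.

\section{Two-body relaxation in 3D}
We consider a balanced mixture of the states $|1\rangle$ and $|2\rangle$ near 185~G and set $k_{\rm B}=1$. For atoms of mass $m$ and relative energy $E=\hbar^2k^2/m$, the scattering amplitude of Refs.~\cite{kurlov,waseem} is
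\begin{align}
f(k)&=-\frac{k^2}{V^{-1}+iV_1^{-1}+k_{\rm e}k^2+ik^3}\nonumber\\
&=-\frac{E/k_{\rm e}}{E-\delta+i(\Gamma+\hbar\gamma)/2}.
\end{align}
It describes a molecular level at $\delta=-\hbar^2/(mk_{\rm e}V)$, with dissociation width $\Gamma=2Ek/k_{\rm e}$ and relaxation rate $\gamma=2\hbar/(mk_{\rm e}V_1)$. We take $\delta>0$ throughout. The resonance is narrow: $k_{\rm e}\approx0.14a_0^{-1}$~\cite{waseem} gives $\Gamma/\delta\approx4\times10^{-3}$ at $E=\delta=2~\mu$K.

We use two published properties of the orbitals $m_l=+1,0,-1$, which we label $+,0,-$. First, relaxation lowers $m_l$ by one, so the $m_l=-1$ molecule can decay only into an $f$ wave. Coupled-channel calculations give $\gamma_+=\gamma_0\equiv\gamma\approx110$~s$^{-1}$ and $\gamma_-<10^{-2}$~s$^{-1}$~\cite{chevy}. We call the first two orbitals bright and the third dark, and set $\gamma_-=0$ until Sec.~IV. Second, the $m_l=0$ resonance lies 3.5~mG below the $m_l=\pm1$ resonance in field~\cite{peng}. With a magnetic moment of 111~$\mu$K/G~\cite{fuchs}, the $m_l=\pm1$ levels are at $\delta$ and the $m_l=0$ level is at $\delta+D$, where $D\approx0.39~\mu$K is positive.

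Let $N$ count all atoms, bound or free, and let $N_b=N_++N_0+N_-$ count the molecules. Then
\begin{equation}
\dot N=-2\gamma(N_++N_0)\equiv-2\gamma_{\rm eff}N_b .
\label{rate}
\end{equation}
The rate per molecule $\gamma_{\rm eff}$ allows different geometries to be compared at equal numbers of pairs. In any static trap, the lossless Hamiltonian is invariant under complex conjugation of the orbital wave function, which exchanges $m_l=\pm1$. Every state with this symmetry has $N_+=N_-$, and hence
\begin{equation}
\gamma_{\rm eff}=\gamma\,\frac{N_++N_0}{2N_++N_0}\ge\frac{\gamma}{2}.
\label{half}
\end{equation}
This limit applies to every normal gas in equilibrium, including one confined to tubes. For example, a classical gas of density $n$ has $\lambda^3(n/2)^2e^{-\delta/T}$ molecules per unit volume in each of the $m_l=\pm1$ orbitals, with $\lambda^2=4\pi\hbar^2/mT$. The coefficient defined by $\dot N/N=-K_2\langle n\rangle/2$ is then
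\begin{equation}
K_2=\gamma\lambda^3e^{-\delta/T}\bigl(1+e^{-D/T}\bigr),
\label{K2}
\end{equation}
and $\gamma_{\rm eff}=2\gamma/3$ for $T\gg D$. A condensate can evade Eq.~(\ref{half}) because it can break the symmetry.

To treat the degenerate gas, we make three assumptions.
(i) The resonance is narrow enough for the thermodynamics to be that of an ideal mixture of atoms and molecules in the thermodynamic limit~\cite{williams,gr}.
(ii) The loss and any change of $\delta$ are slow enough for the mixture to stay in thermal and chemical equilibrium.
(iii) The condensate, if present, is dark.
We show below that the loss itself enforces (iii), and that (ii) can be relaxed at low temperature.

We keep the dimension $d=2,3$ as a symbol for later use. In a harmonic trap of mean frequency $\omega$, each atomic state and each molecular orbital has the density of states
\begin{equation}
\rho(\epsilon)=\frac{\epsilon^{d-1}}{(d-1)!\,(\hbar\omega)^d}.
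\end{equation}
The atoms have chemical potential $\mu\le\delta/2$. A molecular mode of center-of-mass energy $\epsilon$ has occupation $b(y)=(e^y-1)^{-1}$, where $y=\epsilon/T+\eta$. Here $\eta=(\delta-2\mu)/T$ for $m_l=\pm1$ and $\eta=(\delta+D-2\mu)/T$ for $m_l=0$, so that $\eta\ge0$ in every orbital.

The total energy $U$ and entropy $S$ obey $T\,dS=dU-\mu\,dN-N_b\,d\delta$. The work done by a field ramp cancels the last term. The loss of one molecule lowers $N$ by 2 and $U$ by $2\mu+yT$, so it lowers $S$ by $y$. Changing the integration variable from $\epsilon$ to $y$ gives
\begin{align}
\dot N&=-2\gamma A\sum_{\rm bright}\int_0^\infty dy\,y^{d-1}b(y)h(y),\nonumber\\
\dot S&=-\gamma A\sum_{\rm bright}\int_0^\infty dy\,y^{d}\,b(y)h(y),
\label{balance}
\end{align}
where $A=(T/\hbar\omega)^d/(d-1)!$. The weight is $h(y)=(1-\eta/y)^{d-1}$ for $y>\eta$ and zero otherwise. It is a nondecreasing function of $y$.

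Define $s_d=d\,\zeta(d+1)/\zeta(d)$. Since $\int_0^\infty y^{j-1}b\,dy=(j-1)!\,\zeta(j)$, we have $\int_0^\infty(y-s_d)y^{d-1}b\,dy=0$. For any nondecreasing $h$, Chebyshev's argument then gives
\begin{align}
&\int_0^\infty (y-s_d)\,y^{d-1}b\,h\,dy\nonumber\\
&\quad=\int_0^\infty(y-s_d)\,[h(y)-h(s_d)]\,y^{d-1}b\,dy\ge0 .
\label{cheb}
\end{align}
Lost molecules therefore carry away at least $s_d$ units of entropy each on average, whatever the temperature and detuning. It follows that $N-\kappa_dS$ never decreases, where
\begin{equation}
\kappa_d=\frac{2}{s_d}=\frac{2\zeta(d)}{d\,\zeta(d+1)} .
\end{equation}
The values are $\kappa_3\approx0.7404$ and $\kappa_2\approx1.3684$. Starting from $N_i$ and $S_i$, we obtain for all times
\begin{equation}
N_i-N(t)\le\kappa_d\,[S_i-S(t)]\le\kappa_dS_i .
\label{main}
\end{equation}
This is our main result. It contains neither $\gamma$ nor the duration of the experiment, and it holds in both the normal and the condensed phase. A condensed 3D gas with $T\ll D$ approaches equality in the first step, because $m_l=0$ is frozen out and $h=1$ for $m_l=+1$.

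Next, we show that the survivors are condensed. Write $N=N_a+2N_{\rm th}+2N_c$ for the atoms, thermal molecules, and condensed molecules, and $S=S_a+S_{\rm th}$. A molecular mode has entropy $yb+\ln(1+b)\ge yb$. Equation~(\ref{cheb}), applied to each orbital, thus gives $2N_{\rm th}\le\kappa_dS_{\rm th}$. The atomic modes with energy below $\delta/2$ hold at most
\begin{equation}
N_F(\delta)=\frac{2}{d!}\left(\frac{\delta}{2\hbar\omega}\right)^d
\end{equation}
atoms. The remaining modes have occupation $\nu\le1/2$, since $\mu\le\delta/2$. The entropy of a fermionic mode is concave in $\nu$, vanishes at $\nu=0$, and equals $\ln2$ at $\nu=1/2$, so it is at least $2\nu\ln2$. These modes therefore hold at most $S_a/(2\ln2)$ atoms, and $1/(2\ln2)\approx0.721<\kappa_d$. Adding the three estimates gives $N\le N_F+\kappa_dS+2N_c$. Since $N-\kappa_dS$ never decreases,
\begin{equation}
\frac{2N_c(t)}{N_i}\ge1-\kappa_d\frac{S_i}{N_i}-\left(\frac{\delta(t)}{2E_F}\right)^d ,
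\label{cond}
\end{equation}
where $E_F$ is the Fermi energy of $N_i$ free atoms.

As an example, take an atomic gas prepared far above the resonance, with $S_i/N_i\simeq(d\pi^2/3)T_i/E_F$. For $d=3$ the entropy term in Eq.~(\ref{cond}) is $7.3\,T_i/E_F$. If $T_i=0.05E_F$ and the level is lowered slowly to $\delta=E_F$, about half of the initial atoms, or more, remain in the condensate for any hold time.

At fixed $\delta$, a positive right-hand side in Eq.~(\ref{cond}) pins $\mu$ at $\delta/2$. The entropy is then an increasing function of $T$ alone and vanishes at $T=0$. The $m_l=+1$ term of Eq.~(\ref{balance}) gives $\dot S\le-\gamma d\,\zeta(d+1)(T/\hbar\omega)^d$, so $T\to0$. The bright population vanishes while $N_c$ stays finite, and therefore $\gamma_{\rm eff}\to0$.

We now justify assumption (iii). The $m_l=0$ orbital cannot condense because $D>0$. For a trap mode of negligible energy, the golden-rule kinetic equation~\cite{kinetic} for the other two orbitals is
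\begin{equation}
\dot n_\pm=G(1+n_\pm)-Ln_\pm-\gamma_\pm n_\pm .
\end{equation}
The association rate $G\le\Gamma/\hbar$ and the dissociation rate $L$ are the same for $m_l=\pm1$ by mirror symmetry. A stationary $n_-$ requires $L>G$. Hence the stationary $n_+=G/(L-G+\gamma)$ is less than $\Gamma/\hbar\gamma$, however large the dark condensate is. Away from the stationary state,
\begin{equation}
\frac{d}{dt}\ln\frac{n_+}{n_-}=\frac{G}{n_+}-\frac{G}{n_-}-\gamma\le\frac{G}{n_+}-\gamma ,
\end{equation}
so a macroscopic bright occupation decays relative to the dark one at the rate $\gamma$. This is ordinary mode competition, as in a laser. It makes the condensate dark for ramps that are slow compared with $1/\gamma$. After a faster ramp, $N_i$ and $S_i$ should be counted once the bright condensate has gone. The surviving condensate pairs the atoms in the chiral $p_x-ip_y$ state, which is also favored by the interaction in mean-field theory~\cite{gra,gr}.

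Finally, we relax assumption (ii). Pauli blocking slows dissociation at $T\ll\delta$, so the thermal molecules may fall out of equilibrium even when $\hbar\gamma\ll\Gamma$. In this regime they hold only a fraction of order $(T/\delta)^{d-1}$ of the entropy. We may then treat the atoms as a slowly changing thermal reservoir and the molecules as stationary, for any ratio $\hbar\gamma/\Gamma$. We assume that the molecules oscillate in the trap faster than they decay or dissociate. Their occupation on a given orbit is a Hermitian matrix $\hat n$ in orbital space, which obeys
\begin{equation}
\frac{d\hat n}{dt}=\tfrac12\{\hat R,\,b(y)-\hat n\}-\tfrac12\{\hat\gamma,\hat n\}.
\label{matrix}
\end{equation}
Here $\hat\gamma$ is the diagonal matrix of decay rates, and $\hat R\ge0$ is the orbit average of the dissociation rate minus the association rate. The $m_l=\pm1$ and $m_l=0$ blocks decouple because $D\gg\Gamma$.

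A molecule of kinetic energy $\epsilon_{\rm kin}$ exchanges with two atoms whose energies relative to $\mu$ are $yT/2\pm u\cos\phi$. Here $u\simeq\sqrt{\delta\epsilon_{\rm kin}}$, and $\phi$ is the angle between the relative and total momenta. The matrix $\hat R$ is an angular average of $1-\nu_1-\nu_2$, where $\nu_{1,2}$ are the occupations of these atoms. We need only consider $\eta<s_d$, since otherwise every lost molecule has $y\ge s_d$. Then $u\gg yT$ for all but a vanishing fraction of the molecules, and $1-\nu_1-\nu_2$ is a narrow peak at $\cos\phi=0$ with area $yT/u$. Harmonic orbits of a given shape scale so that $\epsilon_{\rm kin}\propto y-\eta$. Consequently,
\begin{equation}
\hat R=r\hat R_0,\qquad r=\frac{y}{\sqrt{y-\eta}},
\end{equation}
where $\hat R_0$ depends on the shape of the orbit but not on $y$.

Writing $\hat n=b(y)(1-X)$, the stationary form of Eq.~(\ref{matrix}) is $\{\hat R,X\}=\{\hat\gamma,1-X\}$. This is the condition for the minimum in
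\begin{equation}
w(r)=\min_{X=X^\dagger}{\rm Tr}\bigl[r\hat R_0X^2+\hat\gamma(1-X)^2\bigr],
\end{equation}
the variational form of a parallel sum~\cite{anderson}. Multiplying the condition by $X$ and taking the trace gives $w={\rm Tr}\,\hat\gamma(1-X)$, so the loss rate per mode is $b(y)w(r)$. The function $w$ is a minimum of affine functions of $r$ with nonnegative slopes and intercepts. Therefore $0\le d\ln w/d\ln r\le1$.

In the stationary state each lost molecule is replaced from the reservoir, whose entropy falls by $y$. Equation~(\ref{balance}) thus holds for each orbit shape with $\gamma h$ replaced by $\tilde h=(1-\eta/y)^{d-1}w(r)$. For $y>\eta$,
\begin{align}
\frac{d\ln\tilde h}{dy}&=\frac{(d-1)\eta}{y(y-\eta)}+\frac{d\ln w}{d\ln r}\,\frac{y-2\eta}{2y(y-\eta)}\nonumber\\
&\ge\frac{(d-3/2)\,\eta}{y(y-\eta)}\ge0 .
\end{align}
Equation~(\ref{cheb}) applies again. To leading order in $T/\delta$, the bounds (\ref{main}) and (\ref{cond}) therefore hold for arbitrary $\hbar\gamma/\Gamma$. This is useful because the fitted values of $V_1$ differ widely. They correspond to $\gamma\approx1.6\times10^3$~s$^{-1}$ in Ref.~\cite{waseem} and to about $10^2$~s$^{-1}$ in Ref.~\cite{peng}.

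\section{Two-body relaxation in quasi-2D}
We now take the geometry of Ref.~\cite{waseem}, with the field along the lattice axis and all atoms in the lowest axial state. The $m_l=0$ orbital is odd under axial reflection and does not couple to these atoms. The quasi-2D amplitude~\cite{kurlov}, without its small logarithmic term, gives the width $\Gamma=2E/q_{\rm e}$. Here $q_{\rm e}\simeq4l_zk_{\rm e}/(3\sqrt{2\pi})$ and $l_z=\sqrt{\hbar/m\omega_z}$. For $\omega_z=2\pi\times275$~kHz, as in that experiment, $q_{\rm e}\approx110$.

For a classical gas in equilibrium, the counterpart of Eq.~(\ref{K2}) is
\begin{equation}
Q_2=\gamma\lambda^2e^{-\delta/T}.
\end{equation}
For $T\gg D$ it is smaller than $K_2/(\sqrt{2\pi}l_z)$ by the factor $\frac12\sqrt{T/2\hbar\omega_z}$, in agreement with the scaling of Ref.~\cite{kurlov}. The rate per molecule, however, falls only from $2\gamma/3$ to $\gamma/2$. The normal quasi-2D gas has thus already reached the limit (\ref{half}), and confinement to tubes cannot improve on it.

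In the condensed gas, the only bright orbital has $\eta=0$ and $h=1$. Under assumptions (i)--(iii), Eq.~(\ref{cheb}) is then an equality and $N-\kappa_2S$ is conserved. Consider a gas that starts condensed and is held at fixed $\delta$. If $N_i-\kappa_2S_i>N_F(\delta)$, it stays condensed by Eq.~(\ref{cond}) and cools to $T=0$. Its total loss is exactly
\begin{equation}
N_i-N(\infty)=\frac{\zeta(2)}{\zeta(3)}\,S_i .
\label{exact}
\end{equation}
If instead $N_i-\kappa_2S_i<N_F(\delta)$, the condensate is exhausted in a finite time. Otherwise $T$ would tend to zero and $2N_c$ would tend to the negative value $N_i-\kappa_2S_i-N_F$. Both the constant $\kappa_2$ and the survival threshold in Eq.~(\ref{cond}) are therefore optimal.

The time dependence follows in closed form. Up to terms exponentially small in $\delta/2T$, the entropy is
\begin{equation}
S=\frac{\pi^2\delta T/3+6\zeta(3)T^2}{(\hbar\omega)^2},
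\end{equation}
while $\dot S=-2\zeta(3)\gamma(T/\hbar\omega)^2$. Integration from the initial temperature $T_i$ gives
\begin{equation}
\gamma t=\kappa_2\delta\left(\frac1T-\frac1{T_i}\right)+6\ln\frac{T_i}{T}.
\label{time}
\end{equation}
As long as equilibrium is maintained, $T\simeq\kappa_2\delta/\gamma t$ at late times. The loss rate $|\dot N|=2\zeta(2)\gamma(T/\hbar\omega)^2$ then falls as $t^{-2}$.

For finite $q_{\rm e}$ the cooling cannot continue to $T=0$. Two atoms of the Fermi sea can form a virtual bright molecule, whose decay leaves two holes and heats the gas~\cite{timmermans}. We calculate this effect to second order in the atom-molecule coupling, at $T\ll\delta$ and in the local-density approximation. This part is perturbative, and we have not bounded the higher orders.

Represent the center-of-mass position and momentum of a pair by a four-vector $\mathbf Y$, scaled so that its energy is $Y^2$. The number of center-of-mass states is $d^4Y/(\pi\hbar\omega)^2$. Let the relative energy be $E=\delta x^2$. Both atoms lie below $\mu=\delta/2$ exactly when $\mathbf Y$ is inside two four-dimensional balls of radius $\sqrt\delta$ whose centers are $2x\sqrt\delta$ apart. Slicing this lens perpendicular to its axis gives its volume $(8\pi/3)\delta^2v(x)$, where
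\begin{equation}
v(x)=\int_x^1(1-\tau^2)^{3/2}d\tau .
\end{equation}
The two holes have total excitation energy $\delta-E-Y^2$. The same slicing gives the integral of this energy over the lens as $(8\pi/3)\delta^3p(x)$, where
\begin{align}
p(x)&=\int_x^1(1-\tau^2)^{3/2}\left[\tfrac25(1-\tau^2)+2x(\tau-x)\right]d\tau\nonumber\\
&=\left(\tfrac13-2x^2\right)v(x)+\tfrac13x(1-x^2)^{5/2}.
\end{align}
Pairs in the interval $dE$ populate each bright mode with probability
\begin{equation}
\frac{\Gamma(E)\,dE}{2\pi(\delta-E)^2}=\frac{1}{\pi q_{\rm e}}\,\frac{2x^3dx}{(1-x^2)^2}.
\end{equation}
The required integrals are evaluated by exchanging the order of integration and using $\int_0^1(1-\tau^2)^{3/2}\ln(1-\tau^2)\,d\tau=\pi(7-12\ln2)/32$:
\begin{align}
\int_0^1\frac{2x^3v\,dx}{(1-x^2)^2}&=\frac{3\pi}{32}(3-4\ln2),\nonumber\\
\int_0^1\frac{2x^5v\,dx}{(1-x^2)^2}&=\frac{\pi}{32}(17-24\ln2).
\end{align}
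The last term of $p$ requires only $\int_0^1x^4\sqrt{1-x^2}\,dx=\pi/32$. The number of virtual bright molecules and the heating power are then
\begin{align}
N_+^{\rm virt}&=\frac{3-4\ln2}{4\pi q_{\rm e}}\,\frac{\delta^2}{(\hbar\omega)^2},\nonumber\\
P&=\gamma\,\frac{132\ln2-91}{36\pi q_{\rm e}}\,\frac{\delta^3}{(\hbar\omega)^2}.
\end{align}
Balancing $P$ against the equilibrium cooling power $2\zeta(3)\gamma T^3/(\hbar\omega)^2$ gives a stable temperature
\begin{equation}
T_*=\left[\frac{132\ln2-91}{72\pi\zeta(3)\,q_{\rm e}}\right]^{1/3}\delta\approx0.122\,q_{\rm e}^{-1/3}\delta .
\end{equation}
The bright population at this temperature is $\zeta(2)(T_*/\hbar\omega)^2+N_+^{\rm virt}$. Dividing by $N_b\simeq(N-N_F)/2$, with $E_F$ now the Fermi energy of the remaining $N$ atoms, we find
\begin{equation}
\frac{\gamma_{\rm eff}}{\gamma}\approx\left(\frac{0.049}{q_{\rm e}^{2/3}}+\frac{0.036}{q_{\rm e}}\right)\frac{\delta^2}{E_F^2-\delta^2/4}.
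\label{residual}
\end{equation}
For $q_{\rm e}=110$, the temperature settles near $0.025\,\delta$. Equation~(\ref{residual}) gives $3\times10^{-3}$ at $\delta=E_F$ and $7\times10^{-4}$ at $\delta=E_F/2$. These values are roughly 150 and 750 times below the limit (\ref{half}).

\section{Conclusion and outlook}
We have shown that dipolar relaxation near a narrow $p$-wave resonance can be limited in total as well as slowed. In 3D and quasi-2D, the number of lost atoms is bounded by an optimal constant times the initial entropy. A sufficiently cold gas cools into a dark chiral condensate, whose decay rate per molecule lies far below what confinement can give a normal gas. The prediction could be tested by looking for a loss curve that levels off at the value (\ref{exact}) while the temperature follows Eq.~(\ref{time}). Our analysis does not explain the additional factor of about four seen in the thermal quasi-2D gas~\cite{waseem}.

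Two limitations remain. First, the result needs $\gamma_-\ll\gamma$. If $\gamma_-$ is nonzero, the loss of thermal dark molecules still obeys Eq.~(\ref{cheb}), and the condensate adds at most $\gamma_-N_i$ to the loss rate. The right-hand side of Eq.~(\ref{cond}) is then lowered by at most $\gamma_-t$. Peng \emph{et al.} observed a $2:1$ ratio of $|m_l|=1$ to $m_l=0$ loss, where a dark orbital would give $1:1$, and left its origin open~\cite{peng}. At their temperature $\Gamma/\hbar$ is only about 20~s$^{-1}$, so the loss is limited by molecule formation. Any process that removes dark molecules faster than this would give a similar ratio, and a direct measurement of $\gamma_-$ would be valuable. Second, atom-molecule and molecule-molecule quenching~\cite{inada} is outside our model and would be fast in a dense $^6$Li condensate. A long-lived $p$-wave superfluid still requires that quenching be suppressed.

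\begin{thebibliography}{99}
\bibitem{gra} V. Gurarie, L. Radzihovsky, and A. V. Andreev, Phys. Rev. Lett. \textbf{94}, 230403 (2005).
\bibitem{cheng} C.-H. Cheng and S.-K. Yip, Phys. Rev. Lett. \textbf{95}, 070404 (2005).
\bibitem{gr} V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) \textbf{322}, 2 (2007).
\bibitem{read} N. Read and D. Green, Phys. Rev. B \textbf{61}, 10267 (2000).
\bibitem{zhang} J. Zhang \emph{et al.}, Phys. Rev. A \textbf{70}, 030702(R) (2004).
\bibitem{gaebler} J. P. Gaebler, J. T. Stewart, J. L. Bohn, and D. S. Jin, Phys. Rev. Lett. \textbf{98}, 200403 (2007).
\bibitem{inada} Y. Inada \emph{et al.}, Phys. Rev. Lett. \textbf{101}, 100401 (2008).
\bibitem{kurlov} D. V. Kurlov and G. V. Shlyapnikov, Phys. Rev. A \textbf{95}, 032710 (2017).
\bibitem{waseem} M. Waseem, T. Saito, J. Yoshida, and T. Mukaiyama, Phys. Rev. A \textbf{96}, 062704 (2017).
\bibitem{he} M. He, C. Lv, and Q. Zhou, arXiv:2204.13300.
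\bibitem{peng} S. Peng \emph{et al.}, arXiv:2505.22409.
\bibitem{chevy} F. Chevy \emph{et al.}, Phys. Rev. A \textbf{71}, 062710 (2005).
\bibitem{lewandowski} H. J. Lewandowski, J. M. McGuirk, D. M. Harber, and E. A. Cornell, Phys. Rev. Lett. \textbf{91}, 240404 (2003).
\bibitem{naylor} B. Naylor \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 243002 (2015).
\bibitem{olf} R. Olf, F. Fang, G. E. Marti, A. MacRae, and D. M. Stamper-Kurn, Nat. Phys. \textbf{11}, 720 (2015).
\bibitem{dogra} L. H. Dogra \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 020405 (2019).
\bibitem{mathey} L. Mathey, E. Tiesinga, P. S. Julienne, and C. W. Clark, Phys. Rev. A \textbf{80}, 030702(R) (2009).
\bibitem{fuchs} J. Fuchs \emph{et al.}, Phys. Rev. A \textbf{77}, 053616 (2008).
\bibitem{williams} J. E. Williams, N. Nygaard, and C. W. Clark, New J. Phys. \textbf{6}, 123 (2004).
\bibitem{kinetic} J. E. Williams, T. Nikuni, N. Nygaard, and C. W. Clark, arXiv:cond-mat/0403503.
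\bibitem{anderson} W. N. Anderson, Jr. and R. J. Duffin, J. Math. Anal. Appl. \textbf{26}, 576 (1969).
\bibitem{timmermans} Heating by loss-induced holes was pointed out by E. Timmermans, Phys. Rev. Lett. \textbf{87}, 240403 (2001).
\end{thebibliography}
\end{document}
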